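\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3.5cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\newcommand\Ham{\operatorname{Ham}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title{Every group is approximable in Hofer's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any finite piece of any group with a bi-invariant metric can be reproduced, up to scale and with arbitrarily small error, by Hamiltonian diffeomorphisms of any closed symplectic manifold of large dimension. Consequently every separable group with a bi-invariant metric embeds isometrically into an ultraproduct of Hamiltonian groups. This solves the approximation problem for Hofer's metric: in contrast with the sofic case, all groups are approximable.
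\end{abstract}

\maketitle

\section{Introduction and results}

Which groups can be approximated by Hamiltonian diffeomorphisms in Hofer's metric? A countable group is \emph{approximable} by a class of groups with bi-invariant metrics if it embeds into a metric ultraproduct of members of the class (see~\cite{AC}). For the classical classes this is a real restriction. There are groups that are not approximable by unitary groups with a Schatten norm~\cite{DGLT,LO}, and there are non-sofic groups (the first example is due to OpenAI, see~\cite{FF}).

In Hofer geometry the question has been studied for a fixed manifold, in the form of describing the asymptotic cone of $\Ham(M)$ (see~\cite[Section 7.5]{PRSZ}). Large abelian subgroups come from the flats of Py~\cite{Py} and Usher~\cite{U1}. Khanevsky~\cite{Kh} found commutators with large norm, and free groups were embedded into the cone in~\cite{AGK,Chor}. Recently Polterovich and Shelukhin~\cite{PS} obtained a bi-Lipschitz embedding into $\Ham(S^2)$ of the free group with its conjugation-invariant word norm. In these embeddings all relations of the group hold exactly. This cannot work in general, as there are obstructions to genuine Hamiltonian actions~\cite{CP}.

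We allow the dimension to grow, as one does for symmetric and unitary groups, and obtain a complete answer. Every group is approximable, and its metric may be prescribed as well. Below, a \emph{norm} on a group is a symmetric, subadditive, conjugation-invariant function $\nu$ with values in $[0,\infty)$ and $\nu(1)=0$. It may vanish on nontrivial elements. Thus a finite collection of elements in any normed group is described by a norm on a free group.

\begin{thm}\label{T:main}
Let $\nu$ be a norm on a free group $F$ of finite rank, $W\subset F$ a finite set and $\eps>0$. There is $n_0$ with the following property. For every closed symplectic manifold $M$ with $\dim M\geq 2n_0$ and every sufficiently small $\lambda>0$, there is a homomorphism $\Phi:F\to\Ham(M)$ such that
\[
  \big|\,\lambda^{-1}\|\Phi(w)\|-\nu(w)\,\big|\leq\eps\qquad\text{for all } w\in W.
\]
If $M$ is a symplectic vector space or an irrational torus (see Section~\ref{S:def}) of dimension at least $2n_0$, this holds for every $\lambda>0$.
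\end{thm}

\begin{cor}\label{C:ultra}
Let $M_k$ be closed symplectic manifolds with $\dim M_k\to\infty$. There are $\lambda_k>0$ such that every separable group with a bi-invariant metric admits an isometric monomorphism into the metric ultraproduct of the groups $(\Ham(M_k),\lambda_k^{-1}\|\cdot\|)$, along any non-principal ultrafilter. For $M_k=\RR^{2k}$ and for irrational tori the numbers $\lambda_k$ may be chosen arbitrarily.
\end{cor}

Taking the discrete metric we see that every countable group is approximable. Another consequence is that a non-strict linear inequality between Hofer norms of words which holds in all dimensions must hold in every normed group. The theorem does not supersede the fixed-manifold results quoted above, since $n_0$ depends on the data.

\medskip

Our lower bounds rest on the following estimate. It is the quantitative form, stated by Khanevsky~\cite[Theorem 2]{Kh}, of a theorem of Usher~\cite[Theorem 4.9]{U2}. Let $M$ be geometrically bounded, with a tame almost complex structure $J$. Let $Y,Y'\subset M$ be transverse closed Lagrangians and $z\in Y\cap Y'$. Write $\sigma(Y,Y',z)$ for the infimum of the areas of all nonconstant $J$-holomorphic curves of the following kinds: spheres, discs with boundary on $Y$ or on $Y'$, and strips with one side on $Y$ and the other on $Y'$ that tend to $z$ at one of the ends.

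\begin{thm}\label{T:bound}\emph{(Usher, Khanevsky)}
If $\phi\in\Ham(M)$ and $\phi Y\cap Y'=\emptyset$, then $\|\phi\|\geq\sigma(Y,Y',z)$.
\end{thm}

As in~\cite{Kh}, we apply it to an intersection point all of whose strips are large. The main work is on the other side: to make the relations of the group cheap. We first build a block in which the relations are controlled only near a finite collection of Lagrangian graphs. Then we multiply $N$ blocks, each scaled by $1/N$, and couple them so that a block switches off all the previous ones before it leaves its controlled region. The lower bounds of the blocks add up, while their errors do not. The slow switching is analogous to the one in Voiculescu's proof of homotopy invariance of quasidiagonality~\cite{Vo}.

\medskip

Section~\ref{S:def} fixes the terminology and proves three lemmas. The construction and the proofs of Theorem~\ref{T:main} and Corollary~\ref{C:ultra} occupy Section~\ref{S:con}.

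\section{Definitions}\label{S:def}

We write $\phi^t_H$ for the flow of a Hamiltonian $H=(H_t)_{t\in[0,1]}$ and $|H|$ for the supremum of its absolute value. The Hamiltonians
\[
 (H\#K)_t=H_t+K_t\circ(\phi^t_H)^{-1},\qquad \overline H_t=-H_t\circ\phi_H^t
\]
generate $\phi^t_H\phi^t_K$ and $(\phi^t_H)^{-1}$. Note that $|H\#K|\leq|H|+|K|$. The group $\Ham(M)$ consists of the time-one maps of compactly supported Hamiltonians. The Hofer norm $\|\phi\|$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,\dd t$ over those that generate $\phi$. Signs are chosen so that on $\RR^{2n}=T^*\RR^n$ the function $\langle p,X(q)\rangle$ generates the cotangent lift of the flow of $X$.

The \emph{metric ultraproduct} of a sequence of normed groups is the group of sequences with bounded norms, modulo the sequences whose norms tend to zero along the ultrafilter. It is a complete metric group.

By an \emph{irrational torus} we mean $(\RR^{2n}\times\RR)/\Pi\times S^1$ with the form induced from $\RR^{2n}\times T^*S^1$, where $\Pi$ is a lattice that meets $\RR^{2n}\times\{0\}$ only at the origin. Such tori go back to Zehnder~\cite{Ze}.

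\medskip

Our first tool lets one function control the parameter of a family. Let $c$ be a function with flow $\phi_c^\tau$ on a connected symplectic manifold. Consider smooth families of Hamiltonians $H^a$, with $a$ in an interval containing the values of $c$, that Poisson commute with $c$. We assume that all flows are complete and that all $H^a_t$ vanish together with their differentials at a fixed point $z_0$. Put
\[
  H[c]_t(z)=H_t^{c(z)}(z).
\]

\begin{lem}\label{L:control}
For $a=c(z)$ we have
\begin{equation}\label{Eq:flow}
 \phi^t_{H[c]}(z)=\phi_c^{\tau}\phi^t_{H^a}(z),\qquad \tau=\tau_t(a,z)=\int_0^t(\partial_aH^a_u)(\phi^u_{H^a}z)\,\dd u .
\end{equation}
The operation $H\mapsto H[c]$ commutes with $\#$ and with the bar. The time-one map of $H[c]$ depends only on the family of time-one maps $\phi^1_{H^a}$.
\end{lem}

\begin{proof}
On $\{c=a\}$ the vector field of $H[c]$ is $X_{H^a}+(\partial_aH^a)X_c$. Both $H^a$ and $\partial_aH^a$ are invariant under the flow of $c$. This gives (\ref{Eq:flow}), and substituting (\ref{Eq:flow}) into the definitions gives the second assertion.

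For the last one it is now enough to consider a family with $\phi^1_{H^a}=\id$ for all $a$. The isotopy $a\mapsto\phi^1_{H^a}$ is generated by $\tau_1(a,\cdot)\circ(\phi^1_{H^a})^{-1}$, so $\tau_1(a,\cdot)$ is constant. It vanishes at $z_0$, hence $\phi^1_{H[c]}=\id$.
\end{proof}

A Hamiltonian on a product $T^*\RR^{n_1}\times\dots\times T^*\RR^{n_N}$ is \emph{admissible} if there are closed balls $C_i\subset T^*\RR^{n_i}$ such that it does not depend on $z_i$ while $z_i\notin C_i$, and vanishes when $z_i\notin C_i$ for all $i$. For $N=1$ this means compact support. In a family we require the same balls for all members. An admissible Hamiltonian is bounded together with its derivatives, and its flow fixes the coordinate $z_i$ whenever $z_i\notin C_i$. Admissibility is preserved by $\#$, by the bar, and by composition with flows of admissible Hamiltonians. Any point with all $z_i\notin C_i$ can serve as $z_0$ above.

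Let $R$ be a finite subset of the free group $F(X)$ on a finite alphabet $X$. A \emph{fading system} consists of smooth families of admissible Hamiltonians
\[
  H^a_x\quad(x\in X),\qquad K^a_r\quad(r\in R),\qquad a\geq0,
\]
which vanish for $a\geq1$ and satisfy the following: for each $a$, the homomorphism on $F(X)$ given by $x\mapsto\phi^1_{H^a_x}$ sends every $r\in R$ to $\phi^1_{K^a_r}$. The homomorphism at $a=0$ is called the \emph{action} of the system.

\medskip

We turn to the lower bound. A function $g$ on an open set $\Omega\subset\RR^n$ has a \emph{ramp of height $\Delta$} if it is affine along some closed segment in $\Omega$ and increases by $\Delta$ on it. We say that $\phi\in\Ham(\RR^{2n})$ has a ramp of height $\Delta$ if, for some such $\Omega$ and $g$, the intersection of $\phi(\RR^n\times\{0\})$ with $T^*\Omega$ is the graph of $\dd g$. Put $\phi_\lambda(z)=\sqrt\lambda\,\phi(z/\sqrt\lambda)$. Given a Darboux ball centered at the origin in a $2n$-manifold $M$, we regard $\phi_\lambda$ for small $\lambda$ as an element of $\Ham(M)$.

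\begin{lem}\label{L:ramp}
Let $M$ be closed or $\RR^{2n}$. Suppose that $\phi$ has a ramp of height $\Delta$ and let $0<\Delta'<\Delta$. For all small $\lambda$ there are disjoint closed Lagrangians $Y,Y'\subset M$ such that $\phi_\lambda Y$ is transverse to $Y'$ and $\sigma(\phi_\lambda Y,Y',z)\geq\lambda\Delta'$ for an intersection point $z$. In particular $\|\phi_\lambda\|\geq\lambda\Delta'$.
\end{lem}

\begin{proof}
After an orthogonal change of the coordinates $q=(t,y)\in\RR\times\RR^{n-1}$, the segment is $I=[t_0,t_1]\times\{y_0\}$ and $g$ has slope $\mu>0$ along it. Let $p_0$ bound $|p|$ on $\phi(\RR^n\times\{0\})$. Choose $e(t)$ with $e'>0$ and $e'=p_0+1$ outside $(t_0,t_1)$, so that $e'-\mu$ has exactly two zeros, both simple, and the integral of $\mu-e'$ between them exceeds $\Delta'$. Put $k=e(t)+E|y-y_0|^2$.

At a common point of $\phi(\RR^n\times\{0\})$ and the graph of $\dd k$ we have $t\in[t_0,t_1]$ and $|y-y_0|\leq p_0/2E$. For large $E$ such points therefore lie over a convex neighborhood of $I$ in $\Omega$, where they are the solutions of
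\[
 \partial_tg=e'(t),\qquad y-y_0=\tfrac1{2E}\nabla_yg .
\]
For $1/E=0$ this system has exactly two solutions, and they are nondegenerate. By compactness and the implicit function theorem the same is true for large $E$. The two critical values of $g-k$ then differ by some $\Delta''>\Delta'$. Fix such an $E$.

Take a box in $\RR^n$ whose interior contains $I$ and the projection of the support of $\phi$. Let $j(y)$ be a compactly supported function equal to $E|y-y_0|^2$ on the box. For large $A$, the form $\alpha=e'(t)\,\dd t+\dd j$ defines a closed nowhere vanishing form on the torus $T_A=\RR^n/A\ZZ^n$, bounded independently of $A$. Its group of periods is cyclic, with a generator that tends to infinity with $A$. We assume that the generator exceeds $2\Delta''$.

In $T^*T_A$ let $Y$ be the zero section and $Y'$ the graph of $\alpha$. They are disjoint, and $\phi Y\cap Y'$ consists of the two transverse points found above. By Stokes' theorem, discs in $T^*T_A$ with boundary on $\phi Y$ or on $Y'$ have zero area. Likewise the area of a strip between these Lagrangians equals $0$ or $\pm\Delta''$ modulo the periods of $\alpha$. So it is at least $\Delta''$ if it is positive.

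For some $\ell,r>0$, the set $\{|p|\leq4r\}\subset T^*T_\ell$ embeds symplectically into the Darboux ball by a map that is the identity near the origin: take a product of embeddings of annuli into the plane. Put $A=\ell/\sqrt\lambda$ and dilate by $\sqrt\lambda$. For small $\lambda$ this places $Y$, $Y'$ and $\phi_\lambda Y$ inside $\{|p|\leq r\}\subset M$.

Fix $J$, standard if $M=\RR^{2n}$. By the monotonicity lemma~\cite{Si} there is $\hbar>0$, independent of $\lambda$, which bounds from below the area of nonconstant spheres and of those discs and strips that leave $\{|p|\leq3r\}$. Thus $\sigma\geq\min(\hbar,\lambda\Delta'')\geq\lambda\Delta'$ for small $\lambda$. The last claim is Theorem~\ref{T:bound} applied to $\phi_\lambda^{-1}$.
\end{proof}

The last lemma is algebraic. Its proof is a count in a picture over a free product, a standard technique (see~\cite{Ho}).

\begin{lem}\label{L:inv}
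Let $(\Gamma,\nu)$ be a normed group, $g\in\Gamma$ and $m\geq5$. There is a norm-preserving homomorphism from $\Gamma$ to a normed group in which $g=a_1\cdots a_m$, where $a_i^2=1$ and each $a_i$ has norm at most $\nu(g)/(m-4)$.
\end{lem}

\begin{proof}
Let $G$ be the free product of $\Gamma$ and $m$ groups $\langle a_i\rangle$ of order two. Divide it by the relator $r=g^{-1}a_1\cdots a_m$. Define the norm of an element of the quotient as the infimum of $\sum_j\nu(\gamma_j)+k\nu(g)/(m-4)$ over its expressions as a product of conjugates of elements $\gamma_j\in\Gamma$ and of $k$ conjugates of the $a_i$. We must show that for an expression of $h\in\Gamma$ this quantity is at least $\nu(h)$.

In $G$ the expression acquires $e$ further factors conjugate to $r^{\pm1}$. Realize $G$ as the fundamental group of the wedge of a complex with fundamental group $\Gamma$ and $m$ projective planes. We get a map to this wedge from a sphere with holes, whose boundary loops are $h^{-1}$, the $\gamma_j$, $k$ loops $a_i$ and $e$ loops $r^{\pm1}$. Keeping the other boundary loops, choose such a map with $e$ minimal. The retraction $G\to\Gamma$ gives $\nu(h)\leq\sum_j\nu(\gamma_j)+e\nu(g)$. It remains to prove $(m-4)e\leq k$.

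In the $i$-th projective plane take a line that avoids the base point and meets the loop $a_i$ once, and make the map transverse to these lines. Collapse the holes to points. The arcs in the preimage of the lines form a graph on the sphere with edges labelled $1,\dots,m$. It has $k$ vertices of degree one and $e$ vertices of degree $m$. Around the latter the labels occur in cyclic order, in the direction given by the sign of $r^{\pm1}$.

No edge joins vertices of opposite signs. Indeed, suppose that an edge with label $i$ does, and write $r$ cyclically as $a_iv$. The curve surrounding the edge and its two holes reads $v$ and then $v^{-1}$, joined by loops in the complement of the $i$-th line in its projective plane. That complement is a disc, so the image of the curve is null-homotopic. We could then remove both holes, contradicting minimality.

Consider a component of the graph with $e'\geq1$ vertices of degree $m$ and $k'$ vertices of degree one. Along the boundary of any of its faces, the label changes by the same amount $\pm1$ modulo $m$ at each corner at a vertex of degree $m$, and does not change at other vertices. So every face has at least $m$ of these $me'$ corners, and there are at most $e'$ faces. Euler's formula gives
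\[
 2\leq(e'+k')-\tfrac12(me'+k')+e',
\]
whence $k'\geq(m-4)e'$. Now sum over the components.
\end{proof}

\section{Construction}\label{S:con}

Let $(\Lambda,\nu)$ be a normed group generated by a finite set $S$ with $s^2=1$ for all $s\in S$. Let $X$ be the alphabet with two letters $s,s'$ for each $s\in S$, both representing $s\in\Lambda$. We write $\nu(w)$ for the norm of the element represented by $w\in F(X)$. Fix $\eps>0$, a finite set $W\subset F(S)$ and a finite set $R_0\subset F(S)$ of words that are trivial in $\Lambda$. Put
\[
 R=R_0\cup\{s^{-1}s'\mid s\in S\}\subset F(X)
\]
and let $l$ bound the lengths of the words in $W\cup R$. The letters $s$ will be convenient for the relations, and the letters $s'$ will have the right norm.

\begin{prop}\label{p:block}
There is a constant $C$ with the following property. For every $L\geq l$ there are a fading system $(h,k)$ on some $T^*\RR^m$, independent of $a$ near $a=0$, and compactly supported functions $U_w$ on $\RR^m$, for $w\in F(X)$ with $|w|\leq L$, such that:
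\begin{enumerate}[(i)]
\item $|h^a_{s'}|\leq\nu(s)/2+\eps$ and $|k^a_r|\leq C$ for all $s\in S$, $r\in R$, $a\geq0$;
\item the action $f$ satisfies $f(w)Z_1=Z_w$, where $Z_w$ is the graph of $\dd U_w$;
\item every $k^0_r$ vanishes on every $Z_w$;
\item for $w\in W$, the function $U_w-U_1$ has a ramp of height at least $\nu(w)-\eps$.
\end{enumerate}
\end{prop}

It is essential that $C$ does not depend on $L$.

\begin{proof}
Fix $0<\delta<1$ with $(\nu(s)/2+2\delta)(1+\delta)^2\leq\nu(s)/2+\eps/4$ for all $s\in S$. Put $\nu_0=\max_W\nu$, and choose an integer $D\geq l$ with $\nu_0(2L+1)/4D\leq\delta$ and $\nu_0l/D\leq\eps$.

\medskip

\underline{Step I:} We define the functions. Let $|\gamma|$ be the word length in $\Lambda$, and let $B_0\subset B$ be the balls of radii $D+L$ and $D+L+l$. Put
\[
 V=\CC^{B\times\{\pm\}}\oplus V',
\]
where $V'$ is a second copy of the subspace $V_0=\CC^{B_0\times\{\pm\}}$. We regard $V$ as a Euclidean space $\RR^m$. Let $T(s)=T(s')$ interchange the basis vectors $e_{\gamma,\pm}$ and $e_{s\gamma,\pm}$ whenever $\gamma,s\gamma\in B$, and fix the other basis vectors and $V'$. This defines a unitary representation $T$ of $F(X)$. For $r\in R$, the operator $T(r)$ is the identity on $V_0\oplus V'$. We have $T(s)=e^{A_s}$ for the skew operator $A_s=\frac{i\pi}2(1-T(s))$, whose norm is at most $\pi$.

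Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[1+\delta,\infty)$. Set
\[
 d(\gamma,\pm)=\pm\tfrac12\min(\nu(\gamma),\nu_0)\max\Big(0,1-\frac{|\gamma|}D\Big),\qquad
 U_w(q)=\vartheta(|q|^2)\sum_{\gamma,\pm}d(w^{-1}\gamma,\pm)\,|q_{\gamma,\pm}|^2 .
\]
For $|w|\leq L$ we have $U_w=U_1\circ T(w)^{-1}$, and $U_w$ depends only on $|q|$ and on the $V_0$-component of $q$. For $w\in W$, at the point $(1-t)e_{w,+}+te_{w,-}$ with $0\leq t\leq 1$ the function $U_w-U_1$ equals $(2t-1)\,d(w,+)$. This proves (iv).

Since $w^{-1}s\gamma=(w^{-1}sw)\,w^{-1}\gamma$ and $\nu$ is conjugation invariant,
\begin{equation}\label{Eq:lip}
 |d(w^{-1}\gamma,\pm)-d(w^{-1}s\gamma,\pm)|\leq\frac{\nu(s)}2+\frac{\nu_0(2L+1)}{2D}\leq\frac{\nu(s)}2+2\delta .
\end{equation}

\medskip

\underline{Step II:} Fix $s\in S$. We find an isotopy $u_b$ of $V$, $b\in[0,1]$, starting at the identity, preserving $|q|$ and commuting with $T(s)$, such that for $|w|\leq L$
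\begin{equation}\label{Eq:speed}
 |\nabla(U_w\circ u_b)|\leq C_0,\qquad |\dd(U_w\circ u_1)(A_sq)|\leq\frac{\nu(s)}2+\frac\eps2,
\end{equation}
with $C_0$ independent of $L$.

For each pair of distinct coordinates $q',q''$ interchanged by $T(s)$ put
\[
 x=\frac{q'+q''}{\sqrt2},\qquad y=\frac{q'-q''}{\sqrt2},\qquad 2\bar xy=\varrho e^{i\theta}.
\]
Then $\varrho\leq|x|^2+|y|^2$. The flow $e^{tA_s}$ multiplies $y$ by $e^{i\pi t}$, so it adds $\pi t$ to $\theta$. The pair contributes $\alpha(|x|^2+|y|^2)+\alpha'\varrho\cos\theta$ to the sum defining $U_w$. Here $|\alpha|,|\alpha'|\leq\nu_0/2$, and $|\alpha'|\leq\nu(s)/4+\delta$ by (\ref{Eq:lip}).

Choose an increasing diffeomorphism $\psi$ of $\RR$ with
\[
 \psi(\theta+\pi)=\psi(\theta)+\pi,\qquad|(\cos\psi)'|\leq\tfrac2\pi(1+\delta).
\]
For instance, take $(\psi^{-1})'$ proportional to a positive smooth $\pi$-periodic function slightly larger than $|\sin|$. Let $\xi:[0,\infty)\to[0,1]$ be smooth, vanish near $0$ and equal $1$ on $[1,\infty)$, and let $\eta>0$. Define $u_b$ by multiplying the coordinate $y$ of each pair by
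\[
 \exp\big(ib\,\xi(\varrho/\eta)\,(\psi(\theta)-\theta)\big)
\]
and leaving $x$ and all other coordinates unchanged. For fixed $x$ and $|y|$ this is a diffeomorphism of the circle. So $u_b$ is a diffeomorphism, and it preserves $|q|$ and commutes with $T(s)$.

Composition with $u_b$ replaces $\varrho\cos\theta$ by a function of $2\bar xy$ whose Lipschitz constant is bounded in terms of $\psi$ and $\xi$. By scaling, the bound does not depend on $\eta$. Hence the gradient of the contribution of a pair is at most a constant times $(|x|^2+|y|^2)^{1/2}$. Gradients of different pairs are orthogonal, and the first inequality in (\ref{Eq:speed}) follows.

For $b=1$, the $\theta$-derivative of the new function has absolute value at most $\frac2\pi(1+\delta)\varrho$ if $\varrho\geq\eta$, and is $O(\eta)$ otherwise. Summing over the pairs and using $\vartheta(|q|^2)|q|^2\leq1+\delta$, we get
\[
 |\dd(U_w\circ u_1)(A_sq)|\leq(\nu(s)/2+2\delta)(1+\delta)^2+O(m\eta).
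\]
The second inequality follows for small $\eta$.

\medskip

\underline{Step III:} We define the action. Put $c=|q|^2+|p|^2$ and $c_0=C_0^2+3$. On $\{c\geq c_0\}$ the graphs of all $\dd(U_w\circ u_b)$ coincide with the zero section. Take cutoff functions $\kappa_0,\kappa_1:\RR\to[0,1]$ that drop from $1$ to $0$ on $[c_0,c_0+1]$ and on $[c_0+2,c_0+3]$ respectively. Let
\[
 h_s=\kappa_1(c)\,\langle p,A_sq\rangle,\qquad f(s)=\phi^1_{h_s}.
\]
The map $f(s)$ preserves $c$ and the zero section, and equals the lift of $T(s)$ on $\{c\leq c_0+2\}$. So $f(s)^{\pm1}$ maps $Z_w$ to $Z_{s^{\pm1}w}$, as long as both words have length at most $L$.

Multiply the Hamiltonian of the cotangent lift of the isotopy $u_b^{-1}$ by $\kappa_0(c)$, and call the resulting isotopy $\hat u_b$. It maps $Z_w$ to the graph of $\dd(U_w\circ u_b)$. Indeed, the part of $Z_w$ over $\{|q|^2\leq2\}$ stays in $\{c<c_0\}$, and the rest moves within the zero section along the spheres $|q|=\mathrm{const}$. Moreover $\hat u_b$ is supported in $\{c\leq c_0+1\}$ and commutes with $f(s)$. Therefore $h_s\circ\hat u_b$ generates $f(s)$ for every $b$.

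Put $G_s=h_s\circ\hat u_1$. By (\ref{Eq:speed}), its absolute value on $Z_w$ is at most $\nu(s)/2+\eps/2$. Choose a smooth $\chi_s$ with $\chi_s(t)=t$ for $|t|\leq\nu(s)/2+3\eps/4$ and $|\chi_s(t)|\leq\min(|t|,\nu(s)/2+\eps)$ for all $t$. Let
\[
 h_{s'}=\chi_s\circ G_s,\qquad f(s')=\phi^1_{h_{s'}}.
\]
By conservation of energy, $f(s')^{\pm1}=f(s)^{\pm1}$ on each $Z_w$. This proves (ii).

\medskip

\underline{Step IV:} We treat the relations. For $r\in R$ let $r(h)$ be the Hamiltonian obtained by substituting the $h_x$ into $r$, using $\#$ and the bar. We join $r(h)$, through Hamiltonians that generate $f(r)$ and are bounded by $C=\pi l(c_0+3)$, to a Hamiltonian $k_r$ that vanishes on all $Z_w$.

For $r=s^{-1}s'$ use the family $\overline{h_s\circ\hat u_b}\,\#\,h_{s'}$. At $b=1$ it equals $\chi_s\circ G_s-G_s$, which vanishes on $Z_w$.

Let $r\in R_0$. Substitute $e^{t\kappa_1(a)A_s}$ for each $s$ in $r$. This gives a path of unitary operators, generated by skew operators $N^a_t$ that have norm at most $\pi l$, vanish on $V'$ and are zero for $a\geq c_0+3$. By Lemma~\ref{L:control}, with $z_0$ the origin, $r(h)_t=\langle p,N^c_tq\rangle$.

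Let $O_b$ rotate $V_0$ towards $V'$ by the angle $\pi b/2$ and fix $(V_0\oplus V')^\perp$. It commutes with $T(r)$. Consider
\[
 \big\langle p,\;O_{b\kappa_0(c)}\,N^c_t\,O_{b\kappa_0(c)}^{-1}\,q\big\rangle,\qquad b\in[0,1].
\]
Whenever $\kappa_0(a)\neq0$, our unitary path ends at $T(r)$, so the conjugation does not change its endpoint. By Lemma~\ref{L:control} all these Hamiltonians generate $f(r)$. For $b=1$ and $c\leq c_0$ the skew operator in the formula vanishes on $V_0$. Its flow then preserves $U_w$, which means that the Hamiltonian vanishes on $Z_w\cap\{c\leq c_0\}$. On the rest of $Z_w$ it vanishes because $p=0$.

It remains to assemble the system. For $0\leq a\leq1/2$ put $h^a_x=h_x$, and let $k^a_r$ run from $k_r$ to $r(h)$ along the families just described. For $1/2\leq a\leq1$ multiply all $h_x$ by a factor that decreases from $1$ to $0$, and put $k^a_r=r(h^a)$. Use parametrizations that are constant near $0$, $1/2$ and $1$. Then (i) and (iii) hold.
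\end{proof}

The next proposition turns the bounded error $C$ into a small one.

\begin{prop}\label{p:prod}
For all sufficiently large $n$ there is a homomorphism $\Psi:F(S)\to\Ham(\RR^{2n})$ such that $\|\Psi(s)\|\leq\nu(s)+3\eps$ for $s\in S$, $\|\Psi(r)\|\leq\eps$ for $r\in R_0$, and $\Psi(w)$ has a ramp of height at least $\nu(w)-\eps$ for $w\in W$.
\end{prop}

\begin{proof}
Choose $N$ with $C/N\leq\eps/4$ and put $\eta=\eps/8N$. By a \emph{block} we mean a system from Proposition~\ref{p:block} conjugated by the dilation $z\mapsto z/\sqrt N$. This divides the bounds in (i) and the heights in (iv) by $N$. We extend its families to $a\leq0$ as constant ones.

We construct, for $j=1,\dots,N$, a fading system $(H,K)$ on a product of $j$ blocks such that:
\begin{enumerate}[(a)]
\item $|H^a_{s'}|\leq\frac jN(\nu(s)/2+\eps)$ and $|K^a_r|\leq C/N+2j\eta$;
\item for $w\in W$, the action of $w$ maps the product of the graphs $Z_1$ of the blocks onto the product of their graphs $Z_w$.
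\end{enumerate}
For $j=1$ take any block. Suppose that $(H,K)$ is given on a product $Q$ of $j$ blocks. Choose $L>l$ with
\begin{equation}\label{Eq:L}
 \frac{2l^2}{L-l}\,\sup_{x,a}|\partial_aH^a_x|\leq\eta ,
\end{equation}
and let $(h,k)$ be a block for this $L$, with phase space $P$ and action $f$.

\medskip

\underline{Step I:} We construct a switch. Let $\mathcal B$ be the compact set of those $z\in P$ for which $|k^0_{r,t}(\phi^t_{k^0_r}z)|\geq\eta$ for some $r$ and $t$. By (iii) the flow of $k^0_r$ preserves each Lagrangian $Z_w$, $|w|\leq L$, and $\mathcal B$ is disjoint from all of them. Take $\beta_0:P\to[0,1]$ equal to $1$ near $\mathcal B$, with compact support disjoint from these Lagrangians. The function
\[
 \max_{|w|\leq L-l}\Big(1-\frac{|w|}{L-l}\Big)\,\beta_0\circ f(w)
\]
equals $1$ near $\mathcal B$, and by (ii) its support misses $Z_v$ for $|v|\leq l$. It changes by at most $1/(L-l)$ under composition with $f(x)^{\pm1}$, $x\in X$. Smoothing it, we get a compactly supported $\beta:P\to[0,1]$ with
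\begin{equation}\label{Eq:beta}
 \beta|_{\mathcal B}=1,\qquad\beta|_{Z_v}=0\ \ (|v|\leq l),\qquad|\beta\circ f(x)^{\pm1}-\beta|\leq\frac2{L-l}.
\end{equation}

\medskip

\underline{Step II:} We couple $P$ with $Q$. Write $H_x^{a+\beta}$ for the admissible Hamiltonian $(z,y)\mapsto H_x^{a+\beta(z)}(y)$ on $P\times Q$, and similarly for $K$. These are Hamiltonians of the form considered in Lemma~\ref{L:control}, with $c=\beta$. Put
\[
 \widetilde H^a_x=h_x^{a-1}\,\#\,H_x^{a+\beta},\qquad a\geq0 .
\]
The second factor vanishes for $a\geq1$, and both vanish for $a\geq2$. The first bound in (a) for $j+1$ is clear.

The zeros of $\beta$ are critical points. So by (\ref{Eq:flow}), the flow of $H_x^{0+\beta}$ on $\{\beta=0\}\times Q$ is $\id\times\phi^t_{H^0_x}$. By (\ref{Eq:beta}), at $a=0$ every word of length at most $l$ therefore acts on $Z_1\times Q$ as the product of its actions on $P$ and on $Q$. This gives (b).

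\medskip

\underline{Step III:} We estimate the relations. Let $0\leq a\leq1$ and $r=x_1^{e_1}\cdots x_{l'}^{e_{l'}}\in R$, where $e_i=\pm1$ and $l'\leq l$. Denote by $g_x[\beta]$ the time-one map of $H_x^{a+\beta}$, and write $f(v)$ for $f(v)\times\id$. Then $\widetilde H^a_x$ generates $f(x)g_x[\beta]$, and
\[
 f(v)^{-1}g_x[\beta]f(v)=g_x[\beta\circ f(v)].
\]
Moving all the $f$'s to the left, we see that $r$ is sent to
\begin{equation}\label{Eq:rel}
 f(r)\,\prod_{i=1}^{l'}g_{x_i}[\beta_i]^{e_i},\qquad\beta_i=\beta\circ f(v_i),
\end{equation}
where each $v_i$ is a suffix of $r$. By (\ref{Eq:beta}), $|\beta_i-\beta|\leq2l/(L-l)$.

The map $g_{x_i}[\beta]^{-1}g_{x_i}[\beta_i]$ is generated by the difference $H_{x_i}^{a+\beta_i}-H_{x_i}^{a+\beta}$ composed with a flow. By (\ref{Eq:L}) this Hamiltonian is bounded by $\eta/l$. The bound survives inversion and conjugation by a fixed symplectomorphism. Hence
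\[
 \prod_ig_{x_i}[\beta_i]^{e_i}=\Big(\prod_ig_{x_i}[\beta]^{e_i}\Big)\,\phi^1_{E^a_r},\qquad|E^a_r|\leq\eta .
\]
Here $E_r^a$ is a $\#$-product of $l'$ such Hamiltonians. Its formula defines a smooth admissible family for all $a\geq0$, which vanishes for $a\geq1$. By Lemma~\ref{L:control}, the product in parentheses is the time-one map of $K_r^{a+\beta}$. So (\ref{Eq:rel}) is generated by
\[
 \widetilde K^a_r=k^{a-1}_r\,\#\,K_r^{a+\beta}\,\#\,E^a_r .
\]
For $a\geq1$ only the first factor remains, and again $\widetilde K^a_r$ generates the image of $r$.

For $a\geq1$ we have $|\widetilde K^a_r|\leq C/N$. For $a\leq1$, the value of $(k^0_r\#K_r^{a+\beta})_t$ at the point $(\phi^t_{k^0_r}z,y)$ is
\[
 k^0_{r,t}(\phi^t_{k^0_r}z)+K^{a+\beta(z)}_{r,t}(y).
\]
If $z\in\mathcal B$, then $\beta(z)=1$ and the second term is zero. If $z\notin\mathcal B$, the first term is smaller than $\eta$ in absolute value. Thus
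\[
 |\widetilde K^a_r|\leq\max\big(C/N,\ \eta+C/N+2j\eta\big)+\eta=C/N+2(j+1)\eta .
\]
The system $(\widetilde H^{2a},\widetilde K^{2a})$ completes the induction.

\medskip

\underline{Step IV:} We make the supports compact. Take the system for $j=N$. It satisfies $|H^a_{s'}|\leq\nu(s)/2+\eps$ and $|K^a_r|\leq\eps/2$. To reach a prescribed larger dimension $2n$, add one more factor on which nothing depends and whose functions $U_w$ are zero. From now on $U_w$ denotes the sum of the functions $U_w$ of the factors, and $Z_w\subset T^*\RR^n$ is the graph of its differential.

Choose $r_0$ so large that in each factor the open ball of radius $r_0$ contains the ball $C_i$ from the definition of admissibility, the segments of the ramps, and the parts of the graphs that lie off the zero section. Let $\kappa$ be a smooth radial function with values in $[0,1]$ that vanishes exactly on the closed ball of radius $r_0$ and equals $1$ outside the ball of radius $2r_0$. For a large $E\geq1$ put
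\[
 \rho=\sum_i\big(\kappa(q_i)+\kappa(p_i/E)\big).
\]
By admissibility, $\rho$ Poisson commutes with all $H^a_x$ and $K^a_r$. The Hamiltonians $H_x[\rho]$ and $K_r[\rho]$ vanish where $\rho\geq1$, so they have compact support. Define $\Psi(x)=\phi^1_{H_x[\rho]}$. By Lemma~\ref{L:control}, $\Psi(r)$ is generated by $K_r[\rho]$. Hence $\|\Psi(r)\|\leq\eps$ for all $r\in R$, and
\[
 \|\Psi(s)\|\leq\|\Psi(s')\|+\|\Psi(s^{-1}s')\|\leq\nu(s)+3\eps .
\]

Let $\Omega=\{q\mid|q_i|<r_0\text{ for all }i\}$, $w\in W$ and $z=(q,p)\in Z_1$. By (\ref{Eq:flow}), the point $\Psi(w)z$ is obtained by applying the image of $w$ at the parameter $a=\rho(z)$ and then $\phi_\rho^\tau$. The time $\tau$ is bounded independently of $z$ and $E$. There are two cases.
\begin{itemize}
\item All $|q_i|\leq r_0$. Then $\rho(z)=0$. Since $\phi^\tau_\rho$ fixes the zeros of $\rho$, the map $\Psi(w)$ agrees at $z$ with the action of $w$.
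\item $|q_i|>r_0$ for some $i$. Then $p_i=0$, and the flows of the system fix $z_i$. If $E$ is large, $\phi^\tau_\rho$ moves $z_i$ to $(q_i,-\tau\nabla\kappa(q_i))$, because this trajectory does not reach the support of $\kappa(p_i/E)$. So neither $\Psi(w)$ nor the action of $w$ sends $z$ into $T^*\Omega$.
\end{itemize}
By (b) we conclude that $\Psi(w)Z_1\cap T^*\Omega=Z_w\cap T^*\Omega$.

Finally, conjugate $\Psi$ by the symplectomorphism $(q,p)\mapsto(q,p-\dd U_1)$. This preserves compactness of supports and Hofer norms. Now the image of the zero section under $\Psi(w)$ coincides over $\Omega$ with the graph of $\dd(U_w-U_1)$. Traversing the segments of the $N$ blocks simultaneously, we get a ramp of this function of height at least $\nu(w)-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $W$ contains a basis of $F$. Apply Lemma~\ref{L:inv} with a large $m$ to each $w\in W$ in turn, and pass to the subgroup generated by the new elements. We obtain $\Lambda$ and $S$ as at the beginning of this section, together with a norm-preserving homomorphism $F\to\Lambda$. The image of each $w\in W$ is represented by a word $\hat w\in F(S)$ of length $m$ whose letters have total norm at most $\nu(w)+\eps/4$.

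Define $\iota:F\to F(S)$ by $\iota(x)=\hat x$ on the basis. Apply Proposition~\ref{p:prod} to the set $\iota(W)$ and the relations $R_0=\{\hat w^{-1}\iota(w)\mid w\in W\}$, with error $\eps'=\eps/(12m+4)$. For $w\in W$ we get
\[
 \|\Psi\iota(w)\|\leq\|\Psi(\hat w)\|+\eps'\leq\nu(w)+\eps/4+(3m+1)\eps'=\nu(w)+\eps/2,
\]
and $\Psi\iota(w)$ has a ramp of height at least $\nu(w)-\eps/2$.

Put $\Phi(w)=(\Psi\iota(w))_\lambda$. For small $\lambda$, the finitely many Hamiltonians that give the upper bounds are supported, after rescaling, in a Darboux ball of $M$. So $\|\Phi(w)\|\leq\lambda(\nu(w)+\eps)$ in $\Ham(M)$. Lemma~\ref{L:ramp} gives $\|\Phi(w)\|\geq\lambda(\nu(w)-\eps)$. In $\RR^{2n}$ we pass from small $\lambda$ to arbitrary $\lambda$ by a dilation.

\medskip

It remains to treat an irrational torus $M=(\RR^{2n}\times T^*S^1)/\Pi$ and an arbitrary $\lambda$; for this we increase $n_0$ by one. Start with the homomorphism $\Phi$ into $\Ham(\RR^{2n})$ for this $\lambda$. For each $w\in W$ with $\nu(w)>\eps$, Lemma~\ref{L:ramp} and a dilation provide disjoint $Y,Y'\subset\RR^{2n}$ with $\sigma(\Phi(w)Y,Y',z)\geq\lambda(\nu(w)-\eps)$. The families $H_x^{a+\rho}$ and $K_r^{a+\rho}$ from Step IV, conjugated and rescaled, form a compactly supported fading system on $\RR^{2n}$. Let $\mathcal D$ be a ball that contains its supports and the Lagrangians $Y$.

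Let $u$ be the fiber coordinate of $T^*S^1$. By irrationality, $\mathcal D\times\{|u|<2\delta\}$ embeds into $M$ for some $\delta>0$. Apply Lemma~\ref{L:control} with a function $c(u)\geq0$ that vanishes near $0$ and equals $1$ for $|u|\geq\delta$. We get a homomorphism $\Phi_M:F\to\Ham(M)$ which satisfies the same upper bounds and equals $\Phi\times\id$ near $\mathcal D\times\{u=0\}$.

Let $G$ be any Hamiltonian on $M$ with zero mean that generates $\Phi_M(w)$. Lift its flow to $\RR^{2n}\times T^*S^1$. The time-one map of the lift does not depend on $G$. Indeed, two such maps differ by an element of $\Pi$, and both have zero mean displacement, since Hamiltonian vector fields on $M$ have zero mean. So this map sends $Y\times S^1$ to $\Phi(w)Y\times S^1$. Cutting off the lift of $G$ outside a large compact set preserves this property and does not increase the oscillation.

Let $Y''\subset T^*S^1$ be the graph of the differential of a Morse function with two critical points, whose critical values differ by more than $\lambda\nu(w)$. Then $Y'\times Y''$ is disjoint from $Y\times S^1$ and transverse to $\Phi(w)Y\times S^1$. For the product complex structure, a holomorphic curve is a pair of curves in the factors, and their areas add. In $T^*S^1$ all spheres and discs are constant, and nonconstant strips have area greater than $\lambda\nu(w)$. Thus $\sigma\geq\lambda(\nu(w)-\eps)$ at an intersection point lying over $z$. Theorem~\ref{T:bound} gives $\|\Phi_M(w)\|\geq\lambda(\nu(w)-\eps)$.
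\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ultra}]
Let $F_j$ be the free group on $x_1,\dots,x_j$ and $W_j$ the set of its words of length at most $j$. The restrictions to $W_j$ of norms bounded by $j$ form a totally bounded set. Apply Theorem~\ref{T:main} to the members of a finite $1/j$-net. We see that it holds with error $2/j$ for all these norms at once, with common bounds on $\dim M$ and, for a given $M$, on $\lambda$. Choose $j(k)\to\infty$ and $\lambda_k$ so that $M_k$ and $\lambda_k$ meet the bounds for $j(k)$ when $k$ is large. For vector spaces and irrational tori there is no condition on $\lambda_k$.

Let $\gamma_1,\gamma_2,\dots$ be dense in a group with a bi-invariant metric. Let $\nu$ be the norm on $\bigcup_jF_j$ induced by $x_i\mapsto\gamma_i$, and let $\Phi_k:F_{j(k)}\to\Ham(M_k)$ correspond to the norm $\min(\nu,j(k))$. Then $\lambda_k^{-1}\|\Phi_k(w)\|\to\nu(w)$ for every word $w$. Hence $w\mapsto(\Phi_k(w))_k$ induces an isometric monomorphism of the subgroup generated by the $\gamma_i$ into the ultraproduct. By completeness it extends to the whole group.
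\end{proof}

\begin{rem}
The construction uses about $C/\eps$ factors, and the dimension of each depends on all the previous ones. We do not know whether the growth of dimension can be avoided. In particular, we leave open whether the asymptotic cone of $\Ham(M)$ contains every countable group for some fixed closed $M$.
\end{rem}

\end{document}
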